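\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\freq}{\mathrm{freq}}

\begin{document}

\title[Small flow boundaries and small entropy factors]{The small flow boundary property and small entropy factors of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flow without fixed points has Burguet's small flow boundary property if and only if it has mean dimension zero, an at most one-dimensional set of periodic points, and markers. For minimal flows the property is therefore equivalent to mean dimension zero. We also prove that any two points of a flow with this property are separated by a factor flow of arbitrarily small entropy.
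\end{abstract}

\maketitle

\section{Introduction}

This note carries a theorem of Lindenstrauss \cite{Lin99} from homeomorphisms over to continuous time. A \textbf{flow} $(X,T)$ is a continuous action $(t,x)\mapsto T_tx$ of $\R$ on a compact metric space $(X,d)$. For $I\subset\R$ and $E\subset X$ we write $I\cdot E=\bigcup_{t\in I}T_tE$. The set of periodic points is denoted by $\Per$, and $\mu$ always stands for an invariant Borel probability measure.

Put $d_L(x,y)=\max_{0\le t\le L}d(T_tx,T_ty)$. Let $\Widim_\varepsilon(X,d_L)$ be the least $n$ for which $X$ has a finite open cover by sets of $d_L$-diameter less than $\varepsilon$, with no point in more than $n+1$ of them. Equivalently, it is the least dimension of a polyhedron to which $X$ maps with fibers of $d_L$-diameter less than $\varepsilon$. The \textbf{mean dimension} \cite{LW00,GJ20} is
\[ \mdim(X,T)=\lim_{\varepsilon\to0}\lim_{L\to\infty}\frac{\Widim_\varepsilon(X,d_L)}{L}. \]
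A homeomorphism has the \textbf{small boundary property} if there is a basis of open sets whose boundaries are null for all invariant measures.

\begin{theorem}[Lindenstrauss \cite{Lin99}, Lindenstrauss--Weiss \cite{LW00}]\label{thm: Lindenstrauss}
A homeomorphism of a compact metric space with an infinite minimal factor has the small boundary property if and only if its mean dimension is zero. In that case any two points are separated by a factor of arbitrarily small topological entropy.
\end{theorem}

In continuous time it is too little to ask for null boundaries, because every set transverse to the orbits is null. Burguet \cite{Bur19} found the right substitute. A closed set $S\subset X$ is a \textbf{cross-section} if, for some $a>0$, the map $(t,x)\mapsto T_tx$ is injective on $[-a,a]\times S$. Its \textbf{flow interior} and \textbf{flow boundary} are
\[ S^\circ=S\cap \mathrm{Int}\left([-a,a]\cdot S\right),\qquad \partial^TS=S\setminus S^\circ. \]
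We call a $\sigma$-compact set $E$ \textbf{negligible} if $\mu(\R\cdot E)=0$ for all $\mu$. A flow without fixed points has the \textbf{small flow boundary property} if, for every cross-section $S$ and every $p\in S^\circ$, there is a closed set $S'\subset S$ such that $p\in (S')^\circ$ and $\partial^TS'$ is negligible.

This property is the starting point of Burguet's theory of symbolic extensions and generators for flows. He verified it for a class of smooth flows. Gutman and Shi \cite{GS} proved it for finite-dimensional flows with countably many periodic orbits. Downarowicz, Gutman and Liu \cite{DGL26} studied its consequences: they relate it to the small boundary property of time-$t$ maps, and through them to the vanishing of mean dimension. They point out that, beyond suspension flows, no general characterization is known.

\begin{problem}\label{problem}
Which flows have the small flow boundary property? Does Theorem \ref{thm: Lindenstrauss} hold for flows?
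\end{problem}

We answer both questions. An open set $U$ is an \textbf{$L$-marker} if $U\cap T_tU=\emptyset$ for $1\le t\le L$. We say that $(X,T)$ has the \textbf{marker property} if for every $L>1$ there is an $L$-marker $U$ with
\begin{equation}\label{eq: full}
 \mu\left(\R\cdot U\cup\Per\right)=1\quad\text{for all }\mu .
\end{equation}
When there are no periodic points, (\ref{eq: full}) just says $\R\cdot U=X$, which is the usual requirement. Markers away from periodic points were introduced for homeomorphisms by Gutman \cite{Gut17}, in a purely topological form.

\begin{theorem}\label{thm: main}
For a flow $(X,T)$ without fixed points the following are equivalent.
\begin{enumerate}
\item[(a)] $(X,T)$ has the small flow boundary property.
\item[(b)] $\mdim(X,T)=0$, $\dim\Per\le1$, and $(X,T)$ has the marker property.
\item[(c)] There is a factor map $\pi:Y\to X$, where $Y$ is a suspension flow with continuous roof over a zero-dimensional compact system, such that the set of points with more than one preimage is negligible.
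\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(c) is due to Burguet, and we include a proof. The new statement is the equivalence with (b). It gives a complete answer in the two classical cases.

\begin{corollary}\label{cor: cases}
Let $(X,T)$ be a flow without fixed points.
\begin{enumerate}
\item If it is minimal, or has a minimal factor without periodic points, then it has the small flow boundary property if and only if $\mdim(X,T)=0$.
\item If $\dim X<\infty$, then it has the small flow boundary property if and only if $\dim\Per\le1$.
\end{enumerate}
\end{corollary}

Part (2) contains the theorem of Gutman and Shi.

The second half of Theorem \ref{thm: Lindenstrauss} belongs to the problem of lowering entropy, raised by Shub and Weiss \cite{SW91}; see also \cite{Lin95}. Applied to a time-$t$ map, it yields factors on which the flow need not act. We obtain factors of the flow itself. Let $L(\R)$ be the translation flow on the one-Lipschitz functions $\R\to[0,1]$, with the compact-open topology.

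\begin{theorem}\label{thm: entropy}
Let $(X,T)$ have the small flow boundary property. For any two distinct points $p,q\in X$ and any $\eta>0$, there is an equivariant continuous map $X\to L(\R)$ which separates $p$ from $q$ and whose image has topological entropy at most $\eta$.
\end{theorem}

\begin{corollary}\label{cor: limit}
A flow as in Corollary \ref{cor: cases}(1) has mean dimension zero if and only if it is an inverse limit of flows of finite entropy.
\end{corollary}

Our method is the one by which Gutman, Jin and Tsukamoto \cite{GJT} embedded flows in $L(\R)$. They replace a signal on a time interval by a convex combination of vectors in general position, keep its endpoints fixed, insert the result along the orbits, and apply Baire's theorem. They use linear independence to separate points. We use it to count zeros, as Lindenstrauss does in discrete time. The difficulty for flows is that the times at which an orbit hits a cross-section move with the orbit. We meet it by indexing the vectors by the hitting times of finitely many reference orbits (Lemma \ref{lemma: general position}).

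\begin{remark}
None of the three conditions in (b) follows from the other two. There are minimal flows of positive mean dimension \cite{GJ20}, and the rigid rotation of an annulus violates only the second condition. For the third, Dranishnikov and Levin \cite{DL25} constructed an aperiodic homeomorphism of mean dimension zero that embeds in no cubical shift. It lacks the small boundary property, which would give an embedding in $[0,1]^\Z$ \cite{Shi26}. So its suspension with roof $1$ fails (a), although it has no periodic points and has mean dimension zero \cite[Theorem 1.2]{Lev23}. For irrational $t$, the time-$t$ map of this suspension has the small boundary property by Theorem \ref{thm: Lindenstrauss}. Thus (a) cannot be read off from a single time-$t$ map.
\end{remark}

\section{Topological preliminaries}

From now on $(X,T)$ has no fixed points. We first collect standard facts.

Every point lies in the flow interior of some cross-section \cite[Lemma 3.2]{GJT}. Let $S$ be a cross-section with parameter $a$. Two different times at which an orbit hits $S$ are more than $2a$ apart. The set $[-a,a]\cdot S$ is homeomorphic to $[-a,a]\times S$. Hence $S^\circ$ does not depend on $a$, and $I\cdot S^\circ$ is open for each open interval $I$. If $S'\subset S^\circ$ is compact, then $\partial^TS'$ is the boundary of $S'$ relative to $S$.

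For a Borel set $Q\subset X$ put $\capa(Q)=\sup_\mu\mu(Q)$. Weak$^*$ compactness of the space of probability measures gives the following.
\begin{enumerate}
\item[(C1)] If closed sets $Q_n$ decrease to $Q$, then $\capa(Q_n)\to\capa(Q)$.
\item[(C2)] If $Q$ is closed and $\capa(Q)<\sigma$, then for all large $L$ every orbit segment of length $L$ spends time less than $\sigma L$ in $Q$.
\end{enumerate}
For a Borel set $E\subset S$ put $\mu_S(E)=\mu([0,a]\cdot E)/a$ and $\freq(E)=\sup_\mu\mu_S(E)$. By invariance,
\begin{equation}\label{eq: count}
 \int_X\#\{t\in[0,L):T_tx\in E\}\,d\mu(x)=L\,\mu_S(E).
\end{equation}
A closed set $E\subset S$ is negligible exactly when $\freq(E)=0$.

We use three facts from dimension theory. The first is the countable closed sum theorem. The second says that if $A$ is a subset of a compact metric space and $0\le\dim A\le k$, then every point of the space has arbitrarily small closed neighborhoods whose boundaries meet $A$ in dimension at most $k-1$. For these two see \cite[Section 1.5]{Eng78}. The third is Hurewicz's formula \cite{Hur35}: for a nonempty compact metric space $K$,
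\begin{equation}\label{eq: Hurewicz}
 \dim\left(K\times[0,1]\right)=\dim K+1.
\end{equation}

\begin{lemma}\label{lemma: general position}
Let $S$ be a cross-section, $K\subset S^\circ$ a compact set and $f:K\to\R$ a continuous function. Let $\delta>0$ and $\gamma>\mdim(X,T)$. For every sufficiently large $\ell$ there is a continuous function $G$ on
\[ H=\{(y,t)\in X\times[0,\ell]:T_ty\in K\} \]
with the following properties.
\begin{enumerate}
\item $|G(y,t)-f(T_ty)|<\delta$ on $H$.
\item For each $y\in X$, the function $G(y,\cdot)$ has at most $\gamma\ell$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ continuously to $S$. On the open set $W=(-a,a)\cdot S^\circ$ there is a continuous function $\tau:W\to(-a,a)$ with $T_{-\tau(x)}x\in S$. Choose $\varepsilon>0$ so that, whenever $z\in K$ and $d(x,z)<\varepsilon$, we have
\[ x\in W,\qquad |f(T_{-\tau(x)}x)-f(z)|<\delta/2. \]
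For large $\ell$ there is a cover by nonempty open sets $O_1,\dots,O_M$ of $d_\ell$-diameter less than $\varepsilon$, with no point in more than $\gamma\ell+1$ of them. Choose points $p_m\in O_m$ and a partition of unity $\{h_m\}$ with supports in the sets $O_m$. Each set
\[ \Lambda_m=\{s\in[-a,\ell+a]:T_sp_m\in S\} \]
is finite. Choose real numbers $u_m(s)$, for $1\le m\le M$ and $s\in\Lambda_m$, which are jointly algebraically independent over $\mathbb{Q}$ and satisfy $|u_m(s)-f(T_sp_m)|<\delta/2$.

Let $(y,t)\in H$ and $y\in O_m$. Then $T_tp_m$ is within $\varepsilon$ of $T_ty\in K$. Therefore
\[ s_m(t)=t-\tau(T_tp_m) \]
is defined and belongs to $\Lambda_m$. It is continuous and takes finitely many values, so it is locally constant on $\{(y,t)\in H:y\in O_m\}$. Hence
\[ G(y,t)=\sum_{m:\,y\in O_m}h_m(y)\,u_m(s_m(t)) \]
is continuous on $H$. It satisfies (1) by the choice of $\varepsilon$.

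Fix $y$, and let $m_1,\dots,m_k$ be the indices with $h_m(y)>0$. Suppose that $G(y,\cdot)$ vanishes at $k$ different times $t_1,\dots,t_k$. These times are more than $2a$ apart, while $|s_m(t)-t|<a$. So for each $j$ the numbers $s_{m_j}(t_1),\dots,s_{m_j}(t_k)$ are different. The $k^2$ entries of the matrix
\[ \Big(u_{m_j}\big(s_{m_j}(t_i)\big)\Big)_{1\le i,j\le k} \]
are therefore algebraically independent, and the matrix is invertible. But it annihilates the nonzero vector $(h_{m_j}(y))_j$. This contradiction shows that there are at most $k-1\le\gamma\ell$ zeros.
\end{proof}

The next lemma provides a clock that tells us where to insert $G$. It is a variant of Lindenstrauss's level function \cite{Lin99}, which Levin \cite{Lev23} combined with real time shifts. Our clock stops when no marker has been seen for a long time. This is how we allow periodic orbits.

\begin{lemma}\label{lemma: clock}
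Let $U\ne X$ be open. For $n\ge1$ put
\[ U_n=\{x:d(x,X\setminus U)>1/n\},\qquad F_n=\{x:([-n,0]\cdot x)\cap U_n=\emptyset\}. \]
The sets $F_n$ are closed and decreasing, and $(\R\cdot U)\cap\bigcap_nF_n$ is negligible. For each $n$ and each $R>n$ there is a continuous function $\xi:X\to[0,R]$ such that:
\begin{enumerate}
\item if $t\ge0$ and $[0,t]\cdot x$ misses $U_{2n}$, then $\xi(T_tx)=\min(\xi(x)+t,R)$;
\item if $\xi(x)=R$, then $x\in F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $U_n$ are open and increase to $U$, so the sets $F_n$ are closed and decrease. An orbit through $(\R\cdot U)\cap\bigcap_nF_n$ meets $U$ but avoids it at all sufficiently negative times. Such orbits form a null set by Poincar\'e recurrence.

Take a continuous function $w:X\to[0,1]$ with $w=0$ on $U_n$ and $w=1$ outside $U_{2n}$. Define
\[ \xi(x)=\inf_{s\ge0}\big(s+R\,w(T_{-s}x)\big). \]
The choice $s=0$ gives $\xi\le R$. So the infimum may be taken over $[0,R]$, and $\xi$ is continuous. In the situation of (1), the values $s\le t$ contribute $R$ to the infimum defining $\xi(T_tx)$, and the values $s\ge t$ contribute $\xi(x)+t$. Finally, if $x\notin F_n$, then $\xi(x)\le n<R$.
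\end{proof}

We close this section with two lemmas on markers.

\begin{lemma}\label{lemma: greedy}
For each $p\in X$ let $S_p$ be a cross-section with $p\in S_p^\circ$. Let $\mathcal{B}_p$ be a neighborhood basis of $p$ in $S_p$ consisting of compact subsets of $S_p^\circ$. Then for every $L>1$ there are an $L$-marker $U$ and countably many sets $B_j\in\bigcup_p\mathcal{B}_p$ with
\[ X=\R\cdot U\cup\Per\cup\bigcup_j\R\cdot\partial^TB_j. \]
\end{lemma}

\begin{proof}
If $p\notin\Per$, then every sufficiently small $B\in\mathcal{B}_p$ satisfies $B\cap T_tB=\emptyset$ for $0<t\le L+1$. By the Lindel\"of property there are countably many such sets $B_1,B_2,\dots$ for which the open sets $\R\cdot B_j^\circ$ cover $X\setminus\Per$. Put
\[ V_j=\left((-\tfrac12,\tfrac12)\cdot B_j^\circ\right)\setminus\bigcup_{i<j}[-L-1,L+1]\cdot B_i,\qquad U=\bigcup_jV_j. \]
The set $U$ is open. Suppose $x\in V_i$ and $T_tx\in V_j$ with $1\le t\le L$. The definition forces $i=j$. The orbit then hits $B_j$ at two different times less than $L+1$ apart, which is impossible. So $U$ is an $L$-marker.

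Take a non-periodic orbit that misses all the sets $\partial^TB_j$. Let $j$ be the least index for which it meets $B_j$. Then it meets $V_j$.
\end{proof}

\begin{lemma}\label{lemma: rare}
Suppose that $(X,T)$ has the marker property, or that $\dim X<\infty$. Then for all $L,\sigma>0$ there is an open set $U$ which satisfies (\ref{eq: full}) and $\capa([0,L]\cdot U)<\sigma$.
\end{lemma}

\begin{proof}
Let $U$ be an $L'$-marker with $L'>L$. The times in $[-L,L'-L]$ at which an orbit lies in $U$ form a set of diameter at most $1$. So during $[0,L'-L]$ the orbit spends time at most $L+1$ in $[0,L]\cdot U$. Integrating, we get
\begin{equation}\label{eq: marker is rare}
 \capa([0,L]\cdot U)\le\frac{L+1}{L'-L}.
\end{equation}
This settles the first case.

Let $D=\dim X<\infty$. We construct $L'$-markers $U^k$ and invariant $\sigma$-compact sets $X=E_0\supset E_1\supset\cdots$ with $\dim E_k\le D-k$. Suppose $E_k$ is given and $k<D$. By (\ref{eq: Hurewicz}) and the sum theorem, $\dim(E_k\cap S)\le D-k-1$ for every cross-section $S$. So we can apply Lemma \ref{lemma: greedy} to neighborhoods $B$ with $\dim(E_k\cap\partial^TB)\le D-k-2$. Let $U^k$ be the resulting $L'$-marker, and put
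\[ E_{k+1}=\bigcup_j\R\cdot(E_k\cap\partial^TB_j). \]
Then $\dim E_{k+1}\le D-k-1$ and $E_k\subset\R\cdot U^k\cup\Per\cup E_{k+1}$.

A nonempty invariant set contains an arc, so $E_D=\emptyset$. Thus $U=U^0\cup\dots\cup U^{D-1}$ satisfies (\ref{eq: full}). For large $L'$ the required bound follows from (\ref{eq: marker is rare}).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

The main step does not need the mean dimension to vanish.

\begin{lemma}\label{lemma: generic}
Suppose that $\dim\Per\le1$, and that $(X,T)$ has the marker property or $\dim X<\infty$. Let $S$ be a cross-section and $K\subset S^\circ$ a compact set. Then the functions $f$ with
\[ \freq\left(f^{-1}(0)\right)\le\mdim(X,T) \]
form a dense $G_\delta$ subset of $C(K,\R)$.
\end{lemma}

\begin{proof}
We may assume that the mean dimension is finite. Fix $\gamma'>\gamma>\mdim(X,T)$. By Baire's theorem it suffices to show that
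\[ \mathcal{G}=\{f:\freq(f^{-1}(0))<\gamma'\} \]
is open and dense. If $f\in\mathcal{G}$, then (C1) gives $\delta>0$ with $\freq(\{|f|\le\delta\})<\gamma'$. So $\mathcal{G}$ is open.

The set $\Per$ is the union of the closed invariant sets
\[ P_j=\{x:T_tx=x\text{ for some }t\in[1/j,j]\}. \]
By (\ref{eq: Hurewicz}) each $K\cap P_j$ has dimension at most zero. The functions without zeros on $K\cap P_j$ therefore form an open dense set. Hence the functions $f$ with $f^{-1}(0)\cap\Per=\emptyset$ are dense. We fix such an $f$ and $\delta>0$, and look for $g\in\mathcal{G}$ within $\delta$ of $f$.

Take a large $\ell$, and let $G$ be given by Lemma \ref{lemma: general position}. Put $L=\ell^2$. Lemma \ref{lemma: rare} gives an open set $U$ satisfying (\ref{eq: full}) and $\capa([0,L]\cdot U)<1/\ell$. Let $F_n$ be as in Lemma \ref{lemma: clock}. The set $f^{-1}(0)\cap\bigcap_nF_n$ is negligible. Indeed, its part inside $\R\cdot U$ is negligible by that lemma, and the rest lies outside $\R\cdot U\cup\Per$. By (C1) we can fix $n$ with
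\begin{equation}\label{eq: stopped}
 \freq\left(f^{-1}(0)\cap F_n\right)<1/\ell.
\end{equation}
Let $\xi$ be the function of Lemma \ref{lemma: clock} for this $n$ and $R=(n+1)\ell$. Define
\begin{equation}\label{eq: phase}
 \theta(x)=\xi(x)\bmod\ell\in[0,\ell),\qquad y(x)=T_{-\theta(x)}x.
\end{equation}
For $x\in K$ put
\[ g(x)=f(x)+\beta(\theta(x))\big(G(y(x),\theta(x))-f(x)\big), \]
where $\beta(t)=\min(1,t/a,(\ell-t)/a)$. Then $|g-f|<\delta$. The function $\theta$ is continuous except where $\xi\in\ell\Z$, and $\beta\circ\theta$ is continuous and vanishes there. So $g$ is continuous.

Where $\xi=R$ we have $g=f$. The zeros of $g$ on this set lie in $f^{-1}(0)\cap F_n$ and are controlled by (\ref{eq: stopped}). It remains to estimate the frequency of
\[ Z=\{x\in K:g(x)=0,\ \xi(x)<R\}. \]
Suppose $[0,L]\cdot x$ misses $U$. Then $\xi(T_tx)=\xi(x)+t$ at every $t\in[0,L)$ with $T_tx\in Z$. The interval $[0,L)$ meets at most $\ell+2$ of the blocks
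\[ \{t:k\ell\le\xi(x)+t<(k+1)\ell\},\qquad k\in\Z. \]
At all visits to $Z$ in one block, $y(T_tx)$ is the same point $T_{k\ell-\xi(x)}x$. At most two of these visits have $\beta<1$. The others are zeros of $G$, so there are at most $\gamma\ell$ of them. Thus the orbit visits $Z$ at most $(\ell+2)(\gamma\ell+2)$ times during $[0,L)$.

The remaining points $x$ form the set $[-L,0]\cdot U$, of measure less than $1/\ell$. Each of them visits $Z$ at most $L/(2a)+1$ times. By (\ref{eq: count}) and (\ref{eq: stopped}),
\[ \freq\left(g^{-1}(0)\right)\le\frac{(\ell+2)(\gamma\ell+2)}{\ell^2}+\frac1\ell\left(\frac1{2a}+\frac1{\ell^2}\right)+\frac1\ell. \]
This is less than $\gamma'$ if $\ell$ is large.
\end{proof}

\begin{lemma}[Burguet]\label{lemma: extension}
Condition (a) implies condition (c).
\end{lemma}

\begin{proof}
Choose cross-sections $S_1,\dots,S_r$, with a common parameter $a$, and compact sets $K_i\subset S_i^\circ$ with $X=\bigcup_i\R\cdot K_i$. By (a) there is a countable family $\{B_j\}$ of compact sets with negligible flow boundaries, each inside some $S_i^\circ$, which contains a neighborhood basis in $S_i$ of every point of $K_i$.

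Let $\mathcal{D}$ be the space of subsets of $\R$ whose points are at least $a$ apart. It is compact and metrizable in the Chabauty topology. Let $Y$ consist of the points $(x,(D_j)_j)\in X\times\prod_j\mathcal{D}$ such that
\[ \{t:T_tx\in B_j^\circ\}\subset D_j\subset\{t:T_tx\in B_j\}\quad\text{for all }j. \]
The first inclusion passes to limits because the sets $I\cdot B_j^\circ$ are open for open intervals $I$. The second does because $B_j$ is closed. So $Y$ is compact. It is a flow under $(x,(D_j))\mapsto(T_tx,(D_j-t))$. The projection $\pi:Y\to X$ is onto, and it is one-to-one over the complement of $\bigcup_j\R\cdot\partial^TB_j$.

If $B_j\subset S_i$, then on $\pi^{-1}(K_i)$ we have $D_j\cap[-a,a]\subset\{0\}$. The condition $0\in D_j$ thus defines a clopen subset of $\pi^{-1}(K_i)$, and these subsets separate different fibers. Inside one fiber the conditions $t\in D_j$ are clopen and separate points. Hence $\pi^{-1}(K_i)$ is zero-dimensional, and $\dim Y=1$ by the sum theorem.

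A one-dimensional flow without fixed points is a suspension over a zero-dimensional system (cf.\ \cite{AM88}). We recall why. By (\ref{eq: Hurewicz}) its cross-sections are zero-dimensional. So each point lies in a cross-section $C$ with $C=C^\circ$, and finitely many of the open sets $\R\cdot C$ cover $Y$. Given two such cross-sections $C$ and $C'$, choose a clopen subset $A$ of $C'$ with $C\cap C'\subset A\subset\R\cdot C$. The disjoint union $C\cup(C'\setminus A)$ is again a cross-section equal to its flow interior, and it meets the same orbits as $C\cup C'$. By induction one such cross-section meets every orbit. Its return time is bounded and continuous, so $Y$ is the suspension of its return map.
\end{proof}

\begin{lemma}\label{lemma: mdim zero}
Condition (c) implies $\mdim(X,T)=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon,\ell>0$. Since $\dim Y=1$, there is a finite closed cover of $Y$, with no point in three members, whose images $A_1,\dots,A_M$ have $d_\ell$-diameter less than $\varepsilon$. A point in three of the sets $A_i$ has more than one preimage, so such points form a negligible set. By (C1) we can enlarge the $A_i$ to closed neighborhoods $A_i'$, still of $d_\ell$-diameter less than $\varepsilon$, such that
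\[ \capa([0,\ell]\cdot E)<1/M, \]
where $E$ is the set of points lying in at least three of the $A_i'$.

A partition of unity with supports in the $A_i'$ defines a map $h$ from $X$ to the simplex $\Delta$ with $M$ vertices. It sends $X\setminus E$ into the one-skeleton. The map
\[ X\to\Delta^n,\qquad x\mapsto\big(h(T_{k\ell}x)\big)_{0\le k<n}, \]
has fibers of $d_{n\ell}$-diameter less than $\varepsilon$. By (C2), for large $n$ at most $n/M$ of the points $T_{k\ell}x$ lie in $E$. So the image lies in the $2n$-skeleton of the product $\Delta^n$. Hence $\lim_L\Widim_\varepsilon(X,d_L)/L\le2/\ell$, and $\ell$ was arbitrary.
\end{proof}

We are now ready to prove Theorem \ref{thm: main}.

\emph{(b) implies (a).} Let $p\in S^\circ$, and let $K\subset S^\circ$ be a compact neighborhood of $p$ in $S$. The functions on $K$ that are positive at $p$ and negative on $\partial^TK$ form a nonempty open set. By Lemma \ref{lemma: generic}, one of them, $f$, has a negligible zero set. Then $S'=\{x\in K:f(x)\ge0\}$ is a neighborhood of $p$ in $S$, and $\partial^TS'\subset f^{-1}(0)$.

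\emph{(a) implies (b) and (c).} Lemmas \ref{lemma: extension} and \ref{lemma: mdim zero} give (c) and $\mdim(X,T)=0$. Applying (a) to small closed balls of a cross-section $S$, we see that each $p\in S^\circ$ has a basis of neighborhoods in $S$ with negligible boundaries. Lemma \ref{lemma: greedy} then gives the marker property. A negligible set contains no periodic point, so $\dim(\Per\cap S^\circ)\le0$. Therefore $\Per$ is a countable union of relatively closed sets, each the product of an interval and a zero-dimensional set. Thus $\dim\Per\le1$.

\emph{(c) implies (a).} Let $p\in S^\circ$. The set $\pi^{-1}(S)$ is a cross-section of $Y$, so it is zero-dimensional by (\ref{eq: Hurewicz}). Split it into clopen sets $C$ and $C'$ with $\pi^{-1}(p)\subset C\subset\pi^{-1}(S^\circ)$. Then $\pi(C)$ is a compact neighborhood of $p$ in $S$. Its boundary lies in $\pi(C)\cap\pi(C')$, which is negligible. This finishes the proof of the theorem.

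\begin{proof}[Proof of Corollary \ref{cor: cases}]
In a minimal flow without periodic points, every sufficiently small nonempty open set is an $L$-marker that meets all orbits. Such markers pull back to extensions. A single periodic orbit satisfies (b) trivially. This proves (1).

If $\dim X<\infty$, then $\mdim(X,T)=0$. The proof that (b) implies (a) used the marker property only through Lemma \ref{lemma: generic}, which also holds in finite dimension. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm: entropy}}

In this section $(X,T)$ has the small flow boundary property, so (b) and (c) hold. For $0<\lambda\le1$ let $\mathcal{L}_\lambda$ be the set of continuous functions $f:X\to[0,1]$ with $|f(T_tx)-f(x)|\le\lambda|t|$ for all $x$ and $t$. Such a function defines an equivariant map
\[ X\to L(\R),\qquad x\mapsto f_x,\qquad f_x(t)=f(T_tx). \]
Let $N(f,\varepsilon,L)$ be the least number of sets of diameter less than $\varepsilon$, in the supremum norm, that cover $\{f_x|_{[0,L]}:x\in X\}$. Put
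\[ h(f,\varepsilon)=\lim_{L\to\infty}\frac1L\log N(f,\varepsilon,L). \]
The image of $X$ in $L(\R)$ has topological entropy $\sup_\varepsilon h(f,\varepsilon)$.

We estimate $h(f,\varepsilon)$ as follows. Fix $0<\kappa<1$, and call the elements of $\kappa\Z\cap[0,L]$ \textbf{grid times}. A \textbf{record} is a family of maps $r_L$ from $X$ to finite sets $A_L$. Its \textbf{cost} is $\limsup_L(\log\#A_L)/L$. It \textbf{determines} $f_x(t)$ within $\kappa'$ if $f_x(t)$ differs by at most $\kappa'$ from a $[0,1]$-valued function of $r_L(x)$ and $t$. We use two elementary observations.
\begin{enumerate}
\item[(R1)] If a record of cost $c$ determines $f_x(t)$ within $\kappa'$ at all grid times, then $h(f,\varepsilon)\le c$ for $\varepsilon>2\kappa'+2\kappa$.
\item[(R2)] Consider a record that lists at most $\sigma L$ grid times, each with a label from a fixed finite set. Its cost has a bound that tends to $0$ as $\sigma\to0$, with $\kappa$ fixed.
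\end{enumerate}

\begin{lemma}\label{lemma: cheap}
Let $f\in\mathcal{L}_1$. Let $P$ be a closed invariant set, possibly empty, all of whose invariant measures are carried by $\Per$. Let $F_n$ be decreasing closed sets such that $\bigcap_nF_n\setminus P$ is negligible. Given $\kappa$ and $\sigma>0$, for all large $n$ there is a record of cost less than $\sigma$ that determines $f_x(t)$ within $\kappa$ at every grid time with $T_tx\in F_n$.
\end{lemma}

\begin{proof}
By the variational principle, $P$ has zero entropy. So there are $m>0$ and a finite set $\mathcal{C}$ of continuous functions $[0,m]\to[0,1]$ such that $\log(\#\mathcal{C}+1)<\sigma m/2$ and the open set
\[ O=\{x:\|f_x|_{[0,m]}-c\|_\infty<\kappa\text{ for some }c\in\mathcal{C}\} \]
contains $P$. For each integer $0\le j\le L/m$ we record such a $c$ for the point $T_{jm}x$ if this point lies in $O$, and a blank otherwise. This costs less than $\sigma/2$. It determines $f_x(t)$ within $\kappa$ whenever $T_tx$ lies in the open set
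\[ O'=\{z:[-m,0]\cdot z\subset O\}\supset P. \]

By (C1), $\capa([0,\kappa]\cdot(F_n\setminus O'))\to0$. By (C2), for large $n$ the grid times with $T_tx\in F_n\setminus O'$ have arbitrarily small density, uniformly in $x$. We list them, each with the value $f_x(t)$ rounded down to $\kappa\Z$. By (R2) this costs less than $\sigma/2$ for large $n$.
\end{proof}

The next lemma transfers an entropy bound from one scale to a finer one. As in \cite{GJT}, we pay for the perturbation with slack in the Lipschitz constant.

\begin{lemma}\label{lemma: step}
Let $f\in\mathcal{L}_\lambda$, where $\lambda+\varepsilon\le1$, and suppose $h(f,\varepsilon)<\eta$. For every $\varepsilon'>0$ there is $g\in\mathcal{L}_{\lambda+\varepsilon}$ with $\|g-f\|_\infty\le\varepsilon$ and $h(g,\varepsilon')<\eta$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<\min(1,\varepsilon'/4)$ and $h(f,\varepsilon)<\eta'<\eta$. For large $\ell$ there is a cover of $X$ by nonempty open sets $O_1,\dots,O_M$, with $M\le e^{\eta'\ell}$, such that each set $\{f_x|_{[0,\ell]}:x\in O_i\}$ has diameter less than $\varepsilon$. Choose an element $c_i$ of the $i$-th set.

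Let $U$ be an $\ell^2$-marker satisfying (\ref{eq: full}), and let $U_n$ and $F_n$ be as in Lemma \ref{lemma: clock}. Lemma \ref{lemma: cheap} applies to $f$ with $P=X\setminus\R\cdot U$ and $\sigma=1/\ell$. Fix $n$ for which its conclusion holds. Let $\xi$ be the clock for this $n$ and $R=(n+1)\ell$, and define $\theta$ and $y$ by (\ref{eq: phase}).

The closed set
\[ \Sigma=\{z:\xi(z)\in\{0,\ell,\dots,n\ell\},\ ([-1,\ell+1]\cdot z)\cap U=\emptyset\} \]
has return times at least $\ell$, by Lemma \ref{lemma: clock}(1). So it is a cross-section, and $\pi^{-1}(\Sigma)$ has dimension at most zero. Partition $\pi^{-1}(\Sigma)$ into clopen sets $C_i\subset\pi^{-1}(O_i)$. The overlaps of the sets $\pi(C_i)$ form a closed negligible set. By (C1) it has a closed neighborhood $E$ in $\Sigma$ with
\begin{equation}\label{eq: bad blocks}
 \capa([0,\ell]\cdot E)<1/\ell.
\end{equation}
The closures of the sets $\pi(C_i)\setminus E$ are pairwise disjoint and lie in the respective sets $O_i$. So there is a partition of unity $\{h_i\}$ on $X$, with supports in the $O_i$, such that $h_i=1$ on $\pi(C_i)\setminus E$.

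Take a continuous function $w:X\to[0,1]$ with $w=0$ on $\overline{U_{2n}}$ and $w=1$ outside $U$. Define
\begin{align*}
 b(x)&=\min\Big(\mathrm{dist}(\xi(x),\ell\Z),\ \inf_{s\in\R}\big(|s|+w(T_sx)\big)\Big)\in[0,1],\\
 g(x)&=(1-b(x))f(x)+b(x)\sum_{i=1}^Mh_i(y(x))\,c_i(\theta(x)).
\end{align*}

\begin{claim}
$g\in\mathcal{L}_{\lambda+\varepsilon}$ and $\|g-f\|_\infty\le\varepsilon$.
\end{claim}

\begin{proof}
Since $f(x)=f_{y(x)}(\theta(x))$, the sum in the definition of $g$ is within $\varepsilon$ of $f(x)$. The function $b$ is continuous and vanishes wherever $\theta$ is discontinuous. So $g$ is continuous, takes values in $[0,1]$, and is within $\varepsilon$ of $f$.

Consider a maximal time interval on which $b>0$ along an orbit. There the orbit misses $U_{2n}$ and $\xi\notin\ell\Z$. Hence $\theta$ grows at unit speed, $y$ is constant, and $b$ is one-Lipschitz. So on this interval $g$ is a convex combination, with a one-Lipschitz weight, of two $\lambda$-Lipschitz functions that differ by at most $\varepsilon$. It is therefore $(\lambda+\varepsilon)$-Lipschitz there. Outside these intervals, and at their endpoints, $g=f$. The claim follows.
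\end{proof}

We now build a record for $g$. Given $x$ and $L$, call $[s,s+\ell]\subset[0,L]$ a \emph{block} if $T_sx\in\Sigma$, and a \emph{good block} if $T_sx\in\Sigma\setminus E$. Blocks have disjoint interiors. For a good block there is an index $i$ with
\begin{equation}\label{eq: codeword}
 g_x(s+t)=c_i(t)\qquad(1\le t\le\ell-1).
\end{equation}
Call $t\in[\ell,L-\ell]$ \emph{quiet} if $[t-\ell-1,t+\ell+1]\cdot x$ misses $U$. By Lemma \ref{lemma: clock}(1), a quiet time $t$ either satisfies $\xi(T_tx)=R$ or lies in a block. We divide the grid times into three types.
\begin{itemize}
\item Type A: $t\in[s+1,s+\ell-1]$ for a good block $[s,s+\ell]$.
\item Type B: $t$ is quiet and $\xi(T_tx)=R$.
\item Type C: all other grid times.
\end{itemize}
By Lemma \ref{lemma: clock}(1), a time of type A is never adjacent to one of type B. Adjacent times of type A lie in the same block.

A time of type C is not quiet, or lies in a block that is not good, or lies within $1$ of an end of a good block. Let $L$ be large. Since $U$ is an $\ell^2$-marker, the times of the first kind are covered by $O(L/\ell^2)$ intervals of length $O(\ell)$. The same holds for the second kind, by (\ref{eq: bad blocks}) and (C2). The times of the third kind are covered by at most $2L/\ell$ unit intervals. So there are $O(L/(\kappa\ell))$ times of type C, with an absolute implied constant.

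The record has three parts.
\begin{enumerate}
\item The list of times of type C. Each is labeled with $g_x(t)$ rounded down to $\kappa\Z$, and with the type of the next grid time. By (R2) the cost tends to $0$ as $\ell\to\infty$.
\item The index $i$ in (\ref{eq: codeword}) for each good block, in order. The cost is at most $(\log M)/\ell\le\eta'$.
\item The record of Lemma \ref{lemma: cheap}, of cost less than $1/\ell$.
\end{enumerate}
The time $0$ has type C, so part (1) gives the type of every grid time. It also gives the starting time of each good block within $\kappa$. Hence part (2) determines $g_x$ within $\kappa$ at the times of type A. At a time of type B we have $g_x(t)=f_x(t)$ and $T_tx\in F_n$, so part (3) applies. At a time of type C the label suffices. For large $\ell$ the total cost is less than $\eta$, and (R1) gives $h(g,\varepsilon')<\eta$.
\end{proof}

We can now prove Theorem \ref{thm: entropy}. Take a continuous function $\psi:X\to[0,1]$ with $\psi(p)=1$ and $\psi=0$ near $q$. For a small $0<r<1$ the function
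\[ u(x)=\frac14\int_0^r\psi(T_sx)\,ds \]
belongs to $\mathcal{L}_{1/4}$ and satisfies $u(p)>0=u(q)$. Put $\varepsilon_k=2^{-k-3}u(p)$ for $k\ge0$, and $\kappa=\varepsilon_0/7$.

We first cut $u$ off so that its entropy at scale $\varepsilon_0$ becomes small. For $\ell\ge4$ and $n\ge1$ define
\[ \varphi(x)=\max\Big(0,\ \sup_{s\in\R}\big(1-n\,d(T_sx,p)-|s|/\ell\big)\Big). \]
Then $\varphi\in\mathcal{L}_{1/\ell}$ and $\varphi(p)=1$. Moreover $\varphi$ vanishes outside
\[ F_n=[-\ell,\ell]\cdot\{x:d(x,p)\le1/n\}. \]
Record $\varphi_x$, to precision $\kappa/2$, at the multiples of $\kappa\ell/2$. This determines $\varphi_x$ within $\kappa$. We fix $\ell$ so large that the cost is less than $\eta/2$ for every $n$.

Let $P$ be the orbit of $p$ if $p$ is periodic, and $P=\emptyset$ otherwise. A non-periodic orbit is negligible, so Lemma \ref{lemma: cheap} applies to $u$, $P$ and these sets $F_n$, with $\sigma=\eta/2$. Fix $n$ accordingly, and put $f_0=u\varphi\in\mathcal{L}_{1/2}$. The two records together determine $f_0(T_tx)$ within $2\kappa$ at all grid times. So $h(f_0,\varepsilon_0)<\eta$ by (R1).

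Lemma \ref{lemma: step} now gives functions $f_1,f_2,\dots$ with
\[ \|f_{k+1}-f_k\|_\infty\le\varepsilon_k,\qquad h(f_k,\varepsilon_k)<\eta. \]
It can be applied at each step because $\frac12+\sum_k\varepsilon_k\le1$. These functions converge uniformly to some $f\in\mathcal{L}_1$, and $\|f-f_k\|_\infty\le2\varepsilon_k$. Hence
\[ f(p)-f(q)\ge u(p)-4\varepsilon_0>0,\qquad h(f,5\varepsilon_k)\le h(f_k,\varepsilon_k)<\eta\quad\text{for all }k. \]
The map $x\mapsto f_x$ separates $p$ from $q$, and its image has entropy at most $\eta$. This proves the theorem.

\begin{proof}[Proof of Corollary \ref{cor: limit}]
Suppose $\mdim(X,T)=0$. By Corollary \ref{cor: cases}, Theorem \ref{thm: entropy} and the Lindel\"of property, countably many factors of finite entropy separate the points of $X$. The first $k$ of them generate a factor of finite entropy, and $X$ is the inverse limit of these factors.

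Conversely, suppose $X$ is such an inverse limit. Given $\varepsilon>0$, there are a factor $(X',d')$ of finite entropy and $\delta>0$ such that points with $\delta$-close images are $\varepsilon/2$-close. Then $\Widim_\varepsilon(X,d_L)\le\Widim_\delta(X',d'_L)$. Flows of finite entropy have mean dimension zero \cite{LW00,GJ20}, so $\mdim(X,T)=0$.
\end{proof}

\begin{remark}
Theorem \ref{thm: entropy} allows periodic orbits. By Corollary \ref{cor: cases}(2) it applies to every Anosov flow on a closed manifold. For example, the geodesic flow of a closed negatively curved manifold has nontrivial factor flows of arbitrarily small entropy. We do not claim that these factors are free of fixed points.
\end{remark}

\end{document}
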